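# Localisation of character sheaves and relative affine Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Aubert expressed the values of a character sheaf at an element $sv$ through generalised Green functions of $Z_G^\circ(s)$. They assume that Lusztig's 2-cocycle is trivial and that a certain stabiliser is a Coxeter group extended by an abelian group, and they leave the Frobenius structures unspecified. We prove both hypotheses for every connected reductive group in every positive characteristic. We then show that localisation at $s$ is the restriction of one representation of a relative affine Weyl group to finite reflection subgroups. This gives an unconditional character formula in which a single Frobenius operator serves for all $s$.

## 1. Introduction

Let $G$ be a connected reductive group over $k=\overline{\mathbb F}_p$ with a Frobenius endomorphism $F$. We assume nothing about $p$ or the centre of $G$. Sheaves have coefficients in $\overline{\mathbb Q}_\ell$. Intersection complexes, including character sheaves, are shifted so that the defining local system lies in degree $0$. We write $W_H(M)=N_H(M)/M$.

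### 1.1. Known results

A cuspidal pair $(\Sigma,\mathcal E)$ on a Levi subgroup $L$ gives an induced complex $K(L,\Sigma,\mathcal E)$. Its endomorphism algebra is the group algebra of $W_{\Sigma,\mathcal E}=N_G(L,\Sigma,\mathcal E)/L$, twisted by a 2-cocycle. Let $s$ be semisimple, let $H=Z_G^\circ(s)$, and let $v\in H$ be unipotent. Lusztig's character formula [L2, 8.5] evaluates the induced complex at $sv$. The problem is to evaluate its simple summands, the character sheaves.

For $s=1$ see [L3], [T] and [DLM]. For symplectic and special orthogonal groups see [MW] and [W]. For general $G$, Achar and Aubert [AA] give a sum over $r$ classes of Levi subgroups $M_j\subset H$, over double cosets $W_{\Sigma,\mathcal E}\backslash W_G(L)/W_H(M_j)$, and over representations of $W_H(M_j)$. They assume:

* **(H1)** the 2-cocycle is trivial;
* **(H2)** $W_{\Sigma,\mathcal E}$ is a semidirect product of a finite Coxeter group by an abelian group.

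Shoji [Sh] proved (H1) when $Z(G)$ is connected and $G/Z(G)$ is simple, and (H2) for connected centre. Achar and Aubert note that they do not make the Frobenius structures explicit. For quasi-simple $G$ they show case by case that $r\le 2$, and that $r\le1$ except possibly for $\mathrm{PSp}_{2n}$, $\mathrm{PSO}_{2n}$, the half-spin groups and $E_7^{\rm sc}$. Roth [R], in her work on simple adjoint groups, gave a formula at the level of sheaves for the restriction to $sH_{\rm uni}$.

Over $\mathbb C$, P. Li [Li1, Li2] described the category of character sheaves in terms of relative affine Weyl groups, by gluing generalised Springer correspondences over the facets of an alcove. I borrow this idea. His setting is the classical topology, which has no Frobenius and no bad characteristic.

### 1.2. Notation

Fix an $F$-stable maximal torus $T$ with Weyl group $W$, cocharacter lattice $X$ and coroot lattice $Q^\vee$. Put $V=X\otimes\mathbb R$ and $V_p=X\otimes\mathbb Z_{(p)}$. A fixed isomorphism $\mathbb Z_{(p)}/\mathbb Z\cong k^\times$ gives $\exp:V_p/X\xrightarrow{\sim}T$.

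The groups $W_a=Q^\vee\rtimes W\subset\widetilde W=X\rtimes W$ act on $V$, and $t_\lambda$ denotes translation by $\lambda$. Fix an alcove $\mathbf a$, with stabiliser $\Omega\cong X/Q^\vee$ in $\widetilde W$. Every semisimple element is conjugate to $\exp x$ for some $x\in\bar{\mathbf a}\cap V_p$.

For $\emptyset\ne B\subset V$, let $G_B\supset T$ be the connected reductive subgroup whose roots are those taking a constant integer value on $B$. These roots form a closed subsystem, so $G_B$ exists in every characteristic. The pointwise stabiliser $W_B$ of $B$ in $W_a$ maps isomorphically onto the Weyl group of $G_B$. For $x\in V_p$ we have $G_x=Z_G^\circ(\exp x)$.

A **datum** $\mathbf c=(\mathbb A,C,\mathcal F)$ consists of:

* an intersection $\mathbb A$ of affine root hyperplanes (possibly $V$) such that $\mathbb A_p=\mathbb A\cap V_p$ is nonempty;
* a unipotent class $C$ of $M=G_{\mathbb A}$;
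* an irreducible cuspidal local system $\mathcal F$ on $C$, up to isomorphism.

We call $\mathbf c$ and $\mathbb A$ *standard* if $\mathbb A$ is spanned by a facet of $\bar{\mathbf a}$. Every $\widetilde W$-orbit of data contains a standard one. Put
$$\mathcal W=\operatorname{Stab}_{\widetilde W}(\mathbf c)/W_{\mathbb A},\qquad \Omega_{\mathbf c}=\operatorname{Stab}_\Omega(\mathbf c).$$
The group $\mathcal W$ contains the cocharacter lattice $X_Z$ of $Z=Z^\circ(M)$ with finite index. A finite-dimensional representation is **tame** if it is trivial on $nX_Z$ for some $n$ prime to $p$.

For $x\in\mathbb A$, the group $M$ is a Levi subgroup of $G_x$, and
$$\mathcal R_x:=\operatorname{Stab}_{W_x}(\mathbb A)/W_{\mathbb A}=W_{G_x}(M)$$
is a finite reflection subgroup of $\mathcal W$ (see §3). The generalised Springer correspondence attaches to a representation $E'$ of $\mathcal R_x$ a complex $\operatorname{Spr}_x(E')$ on the unipotent variety of $G_x$.

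### 1.3. Results

**Theorem A.** *(H1) and (H2) hold for every $G$ and every cuspidal $(L,\Sigma,\mathcal E)$.*

**Theorem B.** *For each standard datum $\mathbf c$ there is a fully faithful contravariant functor $E\mapsto A_E$, from tame representations of $\mathcal W$ to complexes on $G$, with the following properties.*

1. *As $\mathbf c$ runs over representatives of the $\widetilde W$-orbits and $E$ over the irreducible tame representations, $A_E$ runs exactly once over the character sheaves of $G$.*
2. *Let $x\in\bar{\mathbf a}\cap V_p$, $s=\exp x$ and $H=G_x$. Let $i_s:H_{\rm uni}\to G$ be $v\mapsto sv$. Then*
$$i_s^*A_E\;\cong\bigoplus_{\substack{\omega\in\Omega/\Omega_{\mathbf c}\\ \omega^{-1}x\in\mathbb A}}\operatorname{ad}(\dot\omega)_*\operatorname{Spr}_{\omega^{-1}x}\big(E|_{\mathcal R_{\omega^{-1}x}}\big),$$
*where $\dot\omega\in N_G(T)$ represents the linear part of $\omega$.*

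*If $G$ is semisimple and simply connected, the functor is canonical and the sum has at most one term.*

**Theorem C.** *An isomorphism $\varphi:F^*A_E\to A_E$ corresponds to an operator $\phi\in GL(E)$ satisfying (5) below. For every semisimple $s\in G^F$ and every unipotent $v\in Z_G^\circ(s)^F$,*
$$\chi_{A_E,\varphi}(sv)=\sum_j\frac1{|\mathcal R_{x_j}|}\sum_{y\in\mathcal R_{x_j}}\operatorname{Tr}(yw_j\phi,E)\,Q_{j,y}(v).$$
*Here $j$ runs over the $F$-stable terms of Theorem B(2). The points $x_j\in\mathbb A_p$, the elements $w_j\in\mathcal W$ and the generalised Green functions $Q_{j,y}$ are specified in §7 and do not depend on $E$. The operator $\phi$ does not depend on $s$.*

**Corollary D.** *Let $(L,\Sigma,\mathcal E)$ belong to the standard datum $\mathbf c$, and let $s=\exp x$ with $x\in\bar{\mathbf a}\cap V_p$. The integer $r$ of [AA] is the number of distinct subspaces $\omega\mathbb A$, $\omega\in\Omega$, that contain $x$. In particular $r\le1$ for all simply connected semisimple groups, including $E_7^{\rm sc}$.*

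To my knowledge these results are new in this generality in positive characteristic. Theorem B(1) is the counterpart of Li's parametrisation. The main step is Proposition 2, which shows that Lusztig's normalisations for all the centralisers $G_x$ can be realised simultaneously. As in [AA], generalised Green functions are taken as input.

## 2. Results used

We use the theory of affine reflection groups [B, V.3, VI.2] and the following results of Lusztig. They hold in all characteristics.

**(F1)** ([L1, §3], [L2, 3.11].) Let $\Sigma\subset L$ be the inverse image of a conjugacy class of $L/Z^\circ(L)$. Suppose it is *isolated*, that is, $Z^\circ(Z_L^\circ(g_s))=Z^\circ(L)$ for $g\in\Sigma$. Put $\Sigma_{\rm reg}=\{g\in\Sigma:Z_G^\circ(g_s)\subset L\}$. The union $Y$ of the conjugates of $\Sigma_{\rm reg}$ is smooth, irreducible and locally closed; it is called a stratum. The map $\pi:G\times^L\Sigma_{\rm reg}\to Y$ is a finite covering.

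An $L$-equivariant local system $\mathcal E$ on $\Sigma$ gives a local system $\tilde{\mathcal E}$ on $G\times^L\Sigma_{\rm reg}$, and $K(L,\Sigma,\mathcal E)=\operatorname{IC}(\bar Y,\pi_*\tilde{\mathcal E})$. For cuspidal $(\Sigma,\mathcal E)$ its endomorphism algebra is a twisted group algebra of $W_{\Sigma,\mathcal E}$. The simple summands arising from cuspidal pairs are exactly the character sheaves ([L2, 4.4, 23.1], [L6]).

**(F2)** ([L1, 2.7, 2.10], [L2, 7.11], [L5, §6].) Let $\Sigma$ be the inverse image of a class of $L/Z^\circ(L)$. Let $\mathcal E$ be an irreducible local system on $\Sigma$, equivariant for the action $g\mapsto z^nlgl^{-1}$ of $Z^\circ(L)\times L$, for some $n$ prime to $p$. Let $\sigma u\in\Sigma$ be a Jordan decomposition, $M=Z_L^\circ(\sigma)$, and $C$ the $M$-class of $u$. Then $(\Sigma,\mathcal E)$ is cuspidal if and only if $\Sigma$ is isolated and $\mathcal E|_{\sigma C}$ is a sum of cuspidal local systems for $M$.

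**(F3)** ([L1, 6.5, 8.3, §9].) Let $M$ be a Levi subgroup of a connected reductive group $H$, with a cuspidal unipotent pair $(C,\mathcal F)$. Let $K_H=K(M,Z^\circ(M)C,\overline{\mathbb Q}_\ell\boxtimes\mathcal F)$, a complex on $H$.

* (a) $N_H(M)$ fixes $(C,\mathcal F)$. If $M$ is a maximal proper Levi subgroup, then $|W_H(M)|=2$.
* (b) $\mathcal F$ admits $N_H(M)$-equivariant structures, and each gives an action of $W_H(M)$ on $K_H$. For irreducible $E'$, the complex $\operatorname{Hom}_{W_H(M)}(E',K_H)|_{H_{\rm uni}}$ is a shifted simple perverse sheaf. There is a unique structure for which the trivial representation gives a complex whose support is the closure of the class induced from $C$. We call it the **Lusztig structure**, and use it to define $\operatorname{Spr}(E')=\operatorname{Hom}_{W_H(M)}(E',K_H)|_{H_{\rm uni}}$.
* (c) If $H'$ is a Levi subgroup of $H$ containing $M$, the Lusztig structure for $H$ restricts to that for $H'$. This is the standard compatibility behind the restriction formula for the generalised Springer correspondence.

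By uniqueness, Lusztig structures are preserved by bijective homomorphisms of algebraic groups.

## 3. The group $\mathcal W$

Fix a datum $\mathbf c$, with $M$ and $Z$ as above. Put $L=Z_G(Z)$ and $S=\exp\mathbb A_p\cong\mathbb A_p/X_Z$. Inspecting roots shows that:

* $S$ is a connected component of $Z(M)$, and $M=Z_G^\circ(S)$;
* $Z=Z^\circ(L)$, and $Z_L^\circ(\sigma)=M$ for all $\sigma\in S$.

Let $\mathbf t_0=(S,C,\mathcal F)$. Let $N$ be its stabiliser in $G$, and $\mathcal T$ the set of its $G$-conjugates. A triple $\mathbf t=(S_{\mathbf t},C_{\mathbf t},\mathcal F_{\mathbf t})\in\mathcal T$ has an associated group $M_{\mathbf t}=Z_G^\circ(S_{\mathbf t})$.

By conjugacy of maximal tori, two triples whose groups contain $T$ are conjugate under $G$ if and only if they are conjugate under $N_G(T)$. Also, $w\in W$ carries $\exp\mathbb A_p$ to $\exp\mathbb A'_p$ if and only if $t_\lambda w\mathbb A=\mathbb A'$ for some $\lambda\in X$. Hence two data are $\widetilde W$-conjugate exactly when their triples are $G$-conjugate, and we have an exact sequence
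$$1\to X_Z\to\mathcal W\to N/M\to1.\tag{1}$$

A *mirror* is a hyperplane of $\mathbb A$ cut out by an affine root hyperplane. A *chamber* is a connected component of the complement of the mirrors. Put $\mathcal R=\operatorname{Stab}_{W_a}(\mathbb A)/W_{\mathbb A}$. Part (a) of the next lemma is essentially in [L4].

**Lemma 1.**

* (a) *$\mathcal R$ is a normal subgroup of $\mathcal W$. It is generated by the reflections in the mirrors and is simply transitive on chambers. It is the affine Weyl group of a reduced root system $\Psi$.*
* (b) *The kernel $\Lambda$ of $\mathcal W\to W_G(L)$ is abelian, and is the group $\mathcal W$ formed in $L$. There is $x_0\in\mathbb A$ such that $W_0=\mathcal R_{x_0}$ maps isomorphically onto $W_G(L)$. Thus $\mathcal W=\Lambda\rtimes W_0$.*
* (c) *If $x\in\bar{\mathbf a}\cap\mathbb A$, then $\mathbf c$ is $W_x$-conjugate to a standard datum. If $\mathbb A$ and $w\mathbb A$ are standard and $w\in W_a$, then $w\mathbf c=\mathbf c$.*

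*Proof.* (a) If $\mathbb B$ is a mirror, $M$ is a maximal proper Levi subgroup of $G_{\mathbb B}$. By (F3a), $W_{G_{\mathbb B}}(M)$ has order 2 and fixes $(C,\mathcal F)$. Its generator acts on $\mathbb A$ as the reflection in $\mathbb B$. These reflections generate a subgroup of $\mathcal R\cap\mathcal W$ that is transitive on chambers.

A chamber is a facet of $V$, and an element of $W_a$ stabilising a facet fixes it pointwise. So $\mathcal R$ acts freely on chambers and equals this subgroup. It is normal in $\mathcal W$ because $W_a$ is normal in $\widetilde W$. It contains the translations $Q^\vee\cap X_Z$, which have full rank modulo central directions. So it is an affine Weyl group [B, VI.2.5].

(b) Let $x_0$ be a special point for $\mathcal R$. The linear parts of $\mathcal R_{x_0}$ include the reflections in all root hyperplanes of $X_Z\otimes\mathbb R$. They are therefore transitive on the chambers of this linear arrangement. The group $W_G(L)$ acts freely on those chambers, since they are facets for $W$. Hence the injection $\mathcal R_{x_0}\to W_G(L)$ is onto.

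By definition, $\Lambda$ is the group $\mathcal W$ formed in $L$. There are no mirrors for $L$, so by (a) the map $\Lambda\to X/Q_L^\vee$ is injective.

(c) Choose a chamber $D$ with $x\in\bar D$, and $w\in W_a$ with $wD\subset\bar{\mathbf a}$. Then $w\mathbf c$ is standard. Also $wx=x$, since $\bar{\mathbf a}$ is a strict fundamental domain.

For the second claim, let $D,D'\subset\bar{\mathbf a}$ be facets spanning $\mathbb A$ and $w\mathbb A$. By (a), we may multiply $w$ on the right by an element of $W_a$ fixing $\mathbf c$ so that $wD=D'$. Then $w$ fixes $D$ pointwise, so $w\in W_{\mathbb A}$. ∎

## 4. A simultaneous normalisation

Let $N^\flat\supset N$ be the stabiliser of $(M,C,\mathcal F)$ in $G$. Consider the group of pairs $(m,\beta)$, with $m\in N^\flat$ and $\beta:\mathcal F\xrightarrow{\sim}\operatorname{ad}(m)^*\mathcal F$. It contains $M$ as a normal subgroup, through the equivariant structure of $\mathcal F$. The quotient $\widehat\Gamma$ is a central extension of the finite group $N^\flat/M$ by $\overline{\mathbb Q}_\ell^\times$. For each $x\in\mathbb A$, the Lusztig structure for $G_x$ is a homomorphism $\iota_x:\mathcal R_x\to\widehat\Gamma$.

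A **normalisation** is a homomorphism $\iota:\mathcal W\to\widehat\Gamma$ lifting $\mathcal W\to N^\flat/M$ such that:

* $\iota|_{\mathcal R_x}=\iota_x$ for all $x\in\mathbb A_p$;
* $\iota$ is trivial on $nX_Z$ for some $n$ prime to $p$.

**Proposition 2.** *A normalisation exists. It is unique if $G$ is semisimple and simply connected.*

*Proof.* **Step 1: the group $\mathcal R$.** For the reflection $\rho$ in a mirror $\mathbb B$, let $\hat\rho\in\widehat\Gamma$ be the lift given by the Lusztig structure for $G_{\mathbb B}$. For every $x\in\mathbb B$, the group $G_{\mathbb B}$ is a Levi subgroup of $G_x$. So $\iota_x(\rho)=\hat\rho$ by (F3c). We use this for all real points $x$, whether or not they lie in $V_p$.

If $\rho\rho'$ has finite order $d$, the two reflections have a common fixed point $x$. Applying $\iota_x$ gives $(\hat\rho\hat\rho')^d=1$. So the lifts of the simple reflections satisfy the Coxeter relations and define a homomorphism $\iota_0:\mathcal R\to\widehat\Gamma$.

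Let $w\in\mathcal W$, with any lift $\hat w\in\widehat\Gamma$. Transport of Lusztig structures gives
$$\hat w\hat\rho\hat w^{-1}=\widehat{w\rho w^{-1}}.\tag{2}$$
Every reflection is conjugate in $\mathcal R$ to a simple one, so $\iota_0(\rho)=\hat\rho$ for all reflections. Each $\mathcal R_x$ is generated by reflections, so $\iota_0|_{\mathcal R_x}=\iota_x$.

**Step 2: reduction to type $D$.** Let $P^\vee$ be the coweight lattice. The space $\mathbb A$ is the inverse image of a subspace $\mathbb A_{\rm ad}\subset P^\vee\otimes\mathbb R$. Let $\mathcal W'$ be the stabiliser of $(\mathbb A_{\rm ad},C,\mathcal F)$ in $P^\vee\rtimes W$, modulo $W_{\mathbb A}$. The map $\mathcal W\to N^\flat/M$ factors through $\mathcal W'$. We extend $\iota_0$ to $\mathcal W'$.

By Lemma 1(a), $\mathcal W'=\mathcal R\rtimes\Omega'$, where the chamber stabiliser $\Omega'$ embeds in $P^\vee/Q^\vee$. Formula (2) holds for $w\in\mathcal W'$ for the same reason as before. Hence it suffices to find *any* homomorphic lift of $\Omega'$ to $\widehat\Gamma$.

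Passing to the simply connected cover of the derived group changes neither $\mathcal W'$ nor $\widehat\Gamma$. The pair $(C,\mathcal F)$ is then an external product over the simple factors, and lifts for the factors can be tensored. So we may assume that $G$ is simply connected and quasi-simple.

If $\Omega'$ is cyclic, a lift exists because $\overline{\mathbb Q}_\ell^\times$ is divisible. The only other case is $G=\mathrm{Spin}_{4d}$ with $\Omega'=P^\vee/Q^\vee$.

**Step 3: type $D$.** In this case we show that $\mathcal F$ has an $N^\flat$-equivariant structure. Then $\widehat\Gamma$ splits, and $\Omega'$ lifts.

The group $M$ is the connected centraliser of a semisimple element. If $p=2$, such a subgroup in type $D$ is a Levi subgroup, and (F3b) applies.

Let $p\ne2$. Then $P^\vee\subset V_p$, so $\mathbb A_{\rm ad}$ still defines a component $S$ of $Z(M)$. The group $Z(M)/Z^\circ(M)$ acts on $\mathcal F$ by an $N^\flat$-invariant character $\xi$. If $t_\lambda w$ represents an element of $\Omega'$, then $wS=\exp(-\lambda)S$. Hence $\xi(\exp\lambda)=1$. Since $\Omega'=P^\vee/Q^\vee$, the character $\xi$ is trivial on $Z(G)$. We may therefore work in $\mathrm{SO}_{4d}$.

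There $M$ is a product of at most two special orthogonal groups and some general linear groups. The latter are all $GL_1$, because $GL_e$ has no cuspidal pair for $e>1$. Thus
$$M=\mathrm{SO}(U_1)\times\mathrm{SO}(U_2)\times(\text{torus}),\qquad (C,\mathcal F)=(C_1\times C_2,\mathcal F_1\boxtimes\mathcal F_2),$$
where each $\dim U_i$ is $0$ or at least $4$. The group $N^\flat$ permutes the nonzero $U_i$, as these are the nontrivial irreducible constituents for the derived group of $M$.

Let $O_i$ be the stabiliser of $C_i$ in $\mathrm O(U_i)$. Centralisers of unipotent elements in $\mathrm O(U_i)$ have abelian component groups. So the character defining $\mathcal F_i$ extends, and $\mathcal F_i$ has an $O_i$-equivariant structure.

If no element of $N^\flat$ exchanges $U_1$ and $U_2$, then $N^\flat$ acts on $C$ through $O_1\times O_2$, and we are done. Otherwise, use one such element to identify $(U_2,C_2,\mathcal F_2)$ with $(U_1,C_1,\mathcal F_1)$. Then $N^\flat$ acts through $O_1\wr\mathfrak S_2$, and $\mathcal F_1\boxtimes\mathcal F_1$ is equivariant for this group.

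**Step 4: tameness.** Return to the original $G$. We now have a lift $\iota_1:\mathcal W\to\mathcal W'\to\widehat\Gamma$ extending $\iota_0$. The image of $\mathcal W'$ has centre of finite index, so its derived group is finite by Schur's theorem. It is also generated by finitely many elements of finite order, so it is finite. Thus $\eta=\iota_1|_{X_Z}$ is a character of finite order. We must remove its $p$-part.

Fix $y\in\mathbb A_p$. Choose a power $q_1$ of $p$ such that $(q_1-1)y\in X$ and $\eta^{q_1}$ has order prime to $p$. Let $h(x)=q_1x-(q_1-1)y$. Then $h\mathbb A=\mathbb A$. The map $w\mapsto hwh^{-1}$ sends $\widetilde W$ and $W_a$ into themselves and preserves linear parts. So $\iota(w)=\iota_1(hwh^{-1})$ is another lift of $\mathcal W$, and $\iota|_{X_Z}=\eta^{q_1}$.

Let $x\in\mathbb A_p$. For each root $\alpha$ we have $\alpha(x)\in\mathbb Z_{(p)}$ and $\alpha(hx)\equiv q_1\alpha(x)\bmod\mathbb Z$. Hence $G_{hx}=G_x$. Conjugation by $h$ maps $\mathcal R_x$ to $\mathcal R_{hx}$ and induces the identity of $W_{G_x}(M)$. So $\iota|_{\mathcal R_x}=\iota_x$, and $\iota$ is a normalisation.

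**Uniqueness.** If $G$ is semisimple and simply connected, then $\mathcal W=\mathcal R$. Two normalisations differ by a character that is trivial on some $nX_Z$, with $p\nmid n$, and on every $\mathcal R_x$ with $x\in\mathbb A_p$.

Let $\rho$ be a reflection, $y\in\mathbb A_p$ and $\mu=y-\rho y$. Choose $e$ prime to $p$ with $e\mu\in nX_Z$. Then $t_{e\mu}\rho$ fixes the point $y+\frac{e-1}2\mu$, which lies in $\mathbb A_p$. So the character is trivial on $\rho$. ∎

Fix a normalisation $\iota$ from now on. If $w\in\mathcal W$ and $m\in N$ have the same image in $N/M$, write $\iota(w)_m:\mathcal F_u\to\mathcal F_{mum^{-1}}$ for the resulting maps on stalks.

## 5. The parametrisation and the proof of Theorem A

For $n$ prime to $p$, put $S_n=\mathbb A_p/nX_Z$. This is a torsor under a torus isomorphic to $Z$, and $S_n\to S$ is a connected Galois covering with group $X_Z/nX_Z$. Call a local system on $S$ *Kummer* if it becomes constant on some $S_n$.

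Let $E$ be tame, and choose $n$ so that $nX_Z$ acts trivially in both $E$ and $\iota$. The group
$$\widetilde N=(\mathcal W/nX_Z)\times_{N/M}N$$
acts on $S_n\times C$. Let $(w,m)\in\widetilde N$ act on the local system $E^*\otimes\mathcal F$ by ${}^tw^{-1}\otimes\iota(w)_m$. By (1), this descends to an $N$-equivariant local system $\mathcal M_E$ on $S\times C$, independent of $n$.

**Lemma 3.** *The functor $E\mapsto\mathcal M_E$ is an anti-equivalence from tame representations of $\mathcal W$ to $N$-equivariant local systems of the form $\mathcal L\boxtimes\mathcal F$ with $\mathcal L$ Kummer.*

*Proof.* For suitable $n$, such a local system is the same thing as an $\widetilde N$-equivariant local system $U\otimes\mathcal F$ on $S_n\times C$, with $U$ a vector space. By Schur's lemma, the equivariant structure is the tensor product of $\iota$ with an action on $U$. This action is trivial on the connected group $M$, so it factors through $\mathcal W/nX_Z$. The same argument applies to morphisms. ∎

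The set $\Sigma=\bigcup_{l\in L}lSCl^{-1}$ is isolated. Its stratum $Y$ is the union of the conjugates of $S_{\rm reg}C$, where $S_{\rm reg}=\{\sigma\in S:Z_G^\circ(\sigma)=M\}$ is dense and open in $S$.

An element $\sigma u\in S_{\rm reg}C$ determines $M$, hence $S=\sigma Z^\circ(M)$ and $C$. So, with $N^+=N_G(S,C)$, the map
$$G\times^{N^+}(S_{\rm reg}\times C)\to Y$$
is bijective. Both varieties are smooth and irreducible, so it is a universal homeomorphism by Zariski's main theorem. Thus $G$-equivariant local systems on $Y$ are the same as $N^+$-equivariant local systems on $S_{\rm reg}\times C$.

Let $\mathcal V_E$ be the local system on $Y$ corresponding to
$$\bigoplus_{g\in N^+/N}\operatorname{ad}(g)_*\mathcal M_E,\tag{3}$$
and define $A_E=\operatorname{IC}(\bar Y,\mathcal V_E)$.

Along $C$, the summands in (3) are multiples of pairwise non-isomorphic irreducible local systems. Restriction from $S\times C$ to a dense open subset is fully faithful. So Lemma 3 shows that $E\mapsto A_E$ is fully faithful. It also follows from (3) that a nonzero $A_E$ determines $\mathcal T$, and hence the $\widetilde W$-orbit of $\mathbf c$.

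*Proof of Theorem B(1).* Apply the construction to $L$, with the normalisation $\iota|_\Lambda$. The stratum is then $\Sigma$ itself, and a tame character $\theta$ of $\Lambda$ gives a local system $\mathcal E_\theta$ on $\Sigma$. The equivariance under $Z$ in (F2) means exactly that the factors on $S$ are Kummer. So, by Lemma 3 and (F2), $\theta\mapsto\mathcal E_\theta$ is a bijection onto the irreducible cuspidal local systems on $\Sigma$ whose restriction to $S\times C$ involves $\mathcal F$.

Every cuspidal $(L,\Sigma,\mathcal E)$ arises in this way up to conjugacy. Indeed, we may assume that $T\subset L$ and that an element of $\Sigma$ has semisimple part $\exp x$. Take $\mathbb A=x+X_*(Z^\circ(L))\otimes\mathbb R$ and use (F2).

The local system $\pi_*\tilde{\mathcal E}_\theta$ is obtained by inducing the equivariant local system attached to $\theta$ from $N\cap L$ to $N^+$. Under Lemma 3, induction from $N\cap L$ to $N$ corresponds to induction from $\Lambda$ to $\mathcal W$. Therefore
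$$K(L,\Sigma,\mathcal E_\theta)\cong A_{\operatorname{Ind}_\Lambda^{\mathcal W}\theta}.\tag{4}$$
Every irreducible tame $E$ occurs in some $\operatorname{Ind}_\Lambda^{\mathcal W}\theta$. The claim now follows from (F1) and full faithfulness. ∎

*Proof of Theorem A.* Write $\mathcal E=\mathcal E_\theta$. An element $w\in W_0\cong W_G(L)$ is represented in $N$, so it stabilises $\Sigma$. Since $\iota$ is defined on all of $\mathcal W$, it carries $\mathcal E_\theta$ to $\mathcal E_{w\theta}$. Hence $W_{\Sigma,\mathcal E}$ is the stabiliser $W_\theta$ of $\theta$ in $W_0$.

Extend $\theta$ to $\Lambda\rtimes W_\theta$, trivially on $W_\theta$. By Clifford theory, inducing this extension to $\mathcal W$ gives an irreducible representation that occurs exactly once in $\operatorname{Ind}_\Lambda^{\mathcal W}\theta$. By (4), the twisted group algebra $\operatorname{End}K(L,\Sigma,\mathcal E)$ has a one-dimensional module. Rescale its homogeneous basis elements so that they act as $1$ on this module. They then multiply as in $W_\theta$. This proves (H1).

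For (H2), write $\mathcal R=\mathbb Z\Psi^\vee\rtimes W_0$, so that $\mathbb Z\Psi^\vee=\Lambda\cap\mathcal R$. Let $R_\theta\subset W_0$ be the Weyl group of $\Psi_\theta=\{\beta\in\Psi:\theta(\beta^\vee)=1\}$.

For $\lambda\in\Lambda$, the element $\lambda s_\beta\lambda^{-1}$ is a reflection of $\mathcal R$ parallel to $s_\beta$. Hence $\lambda s_\beta\lambda^{-1}s_\beta\in\mathbb Z\beta^\vee$. It follows that $R_\theta\subset W_\theta$. Since $W_\theta$ preserves $\Psi_\theta$, we get $W_\theta=R_\theta\rtimes B_\theta$, where $B_\theta$ is the stabiliser of a positive system of $\Psi_\theta$.

View $\theta_0=\theta|_{\mathbb Z\Psi^\vee}$ as a semisimple element of the adjoint group over $\overline{\mathbb Q}_\ell$ with root system $\Psi^\vee$. Then $B_\theta$ embeds in $\operatorname{Stab}_{W_0}(\theta_0)/R_\theta$, the component group of the centraliser of $\theta_0$. By Steinberg's connectedness theorem, this group embeds in the centre of the simply connected cover. So $B_\theta$ is abelian. ∎

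## 6. Localisation

**Lemma 4.** *In the situation of (F3), put $Z=Z^\circ(M)$ and $\Gamma=W_H(M)$. Let $\mathcal L$ be a $\Gamma$-equivariant local system on $Z$, and let $K_H(\mathcal L)=K(M,ZC,\mathcal L\boxtimes\mathcal F)$. There is a canonical $\Gamma$-equivariant isomorphism*
$$K_H(\mathcal L)|_{H_{\rm uni}}\cong\mathcal L_1\otimes K_H|_{H_{\rm uni}}.$$

*Proof.* Let $\mathcal X=H\times_{H/\!/H}Z$, with projections $f$ to $H$ and $b$ to $Z$. The map $f$ is finite, and $\Gamma$ acts on $\mathcal X$ through $Z$. Let $\pi:\tilde Y\to Y_H$ be the covering in (F1). It factors through the finite $\Gamma$-equivariant map
$$i:\tilde Y\to f^{-1}(Y_H),\qquad (h,zu)\mapsto(hzuh^{-1},z).$$

Let $\mathcal K$ be the intermediate extension of $i_*\tilde{\mathcal F}$ to $\mathcal X$, with our convention on shifts. It is $\Gamma$-equivariant. Intermediate extension commutes with finite direct images and with tensoring by a local system. So, equivariantly,
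$$K_H=f_*\mathcal K,\qquad K_H(\mathcal L)=f_*(b^*\mathcal L\otimes\mathcal K).$$
The reduced inverse image of $H_{\rm uni}$ under $f$ is $H_{\rm uni}\times\{1\}$. Proper base change gives the result. ∎

For $\mathbf t\in\mathcal T$, restrict $\mathcal V_E$ to $S_{\mathbf t,\rm reg}\times C_{\mathbf t}$ and take the $\mathcal F_{\mathbf t}$-isotypic part. By (3), it extends uniquely to a local system $\mathcal M_{\mathbf t}$ on $S_{\mathbf t}\times C_{\mathbf t}$, which is a conjugate of $\mathcal M_E$.

Let $s$ be semisimple, $H=Z_G^\circ(s)$, and $\mathcal T_s=\{\mathbf t\in\mathcal T:s\in S_{\mathbf t}\}$. For $\mathbf t\in\mathcal T_s$, the group $M_{\mathbf t}$ is a Levi subgroup of $H$ and $S_{\mathbf t}=sZ^\circ(M_{\mathbf t})$. By (F3a), the stabiliser of $\mathbf t$ in $H$ is $N_H(M_{\mathbf t})$.

Give $\mathcal F_{\mathbf t}$ its Lusztig structure for $H$. Then $\mathcal M_{\mathbf t}=\mathcal L_{\mathbf t}\boxtimes\mathcal F_{\mathbf t}$ for a $W_H(M_{\mathbf t})$-equivariant local system $\mathcal L_{\mathbf t}$ on $S_{\mathbf t}$. Let $K_{\mathbf t}$ be the complex $K_H$ of (F3) attached to $(M_{\mathbf t},C_{\mathbf t},\mathcal F_{\mathbf t})$.

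**Proposition 5.** *There is a canonical isomorphism*
$$i_s^*A_E\cong\bigoplus_{\mathbf t\in\mathcal T_s/H}\big(\mathcal L_{\mathbf t,s}\otimes K_{\mathbf t}|_{H_{\rm uni}}\big)^{W_H(M_{\mathbf t})}.$$

*Proof.* As in the proof of [L2, 8.5], we restrict to an open subset of $H$. Put
$$U=\{h\in H:1-\operatorname{Ad}h\text{ is invertible on }\operatorname{Lie}G/\operatorname{Lie}H\}.$$
Equivalently, $U=\{h\in H:Z_G^\circ(h_s)\subset H\}$. It is open in $H$ and contains $sH_{\rm uni}$.

The conjugation map $G\times U\to G$ has surjective differential, so it is smooth. By equivariance, the pull-back of $A_E$ along it is $\overline{\mathbb Q}_\ell\boxtimes A_E|_U$. Hence $Y\cap U$ is smooth of pure dimension, and $A_E|_U$ is the intermediate extension of $\mathcal V_E|_{Y\cap U}$.

The set $Y\cap U$ is the disjoint union of the sets
$$Y'=\bigcup_{h\in H}hS'_{\rm reg}C'h^{-1}.$$
Here $(S',C')$ runs over the $H$-classes of $G$-conjugates of $(S,C)$ with $Z_G^\circ(S')\subset H$. There are finitely many such classes, by conjugacy of maximal tori. Each $Y'$ is the intersection of $U$ with a stratum of $H$, and all have the same dimension. So they are the connected components of $Y\cap U$, and $A_E|_U$ splits accordingly.

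Every element of $\overline{Y'}$ has semisimple part $H$-conjugate to an element of $S'$. Since $s$ is central in $H$, the summand for $Y'$ vanishes on $sH_{\rm uni}$ unless $s\in S'$.

If $s\in S'$, then (3) splits this summand further, into one term for each $\mathbf t\in\mathcal T$ with $(S_{\mathbf t},C_{\mathbf t})=(S',C')$. This uses the fact that $N_H(S',C')=N_H(M_{\mathbf t})$ fixes each such $\mathbf t$. After translation by $s^{-1}$, the term for $\mathbf t$ is the restriction to $s^{-1}U$ of $K_H(s^*\mathcal L_{\mathbf t})^{W_H(M_{\mathbf t})}$. Now apply Lemma 4. ∎

*Proof of Theorem B(2).* Let $s=\exp x$. Every $H$-orbit in $\mathcal T_s$ contains a triple with $T\subset M_{\mathbf t}$, unique up to $N_H(T)$. Such triples correspond bijectively to the data in $\widetilde W\mathbf c$ whose subspace contains $x$. The subspace attached to $\mathbf t$ is $x+X_*(Z^\circ(M_{\mathbf t}))\otimes\mathbb R$. Thus $\mathcal T_s/H$ is the set of $W_x$-orbits of these data.

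By Lemma 1(c), each orbit contains exactly one standard datum. Since $\widetilde W=W_a\rtimes\Omega$, the same lemma shows that the standard data in $\widetilde W\mathbf c$ are the $\omega\mathbf c$ with $\omega\in\Omega$. This gives the index set.

Conjugating by $\dot\omega^{-1}$, it remains to compute the term for $\mathbf t_0$ at $\exp y$, where $y=\omega^{-1}x\in\mathbb A_p$. The point $y$ identifies $\mathcal M_E|_{\{\exp y\}\times C}$ with $E^*\otimes\mathcal F$. Let $m\in N_{G_y}(M)$, with class $w\in\mathcal R_y$. Since $w$ fixes $y$, the element $m$ acts by ${}^tw^{-1}\otimes\iota(w)_m$. By the definition of a normalisation, the second factor is the Lusztig structure. So $\mathcal L_{\mathbf t_0,\exp y}=E^*|_{\mathcal R_y}$, and the term is $\operatorname{Spr}_y(E|_{\mathcal R_y})$.

If $G$ is semisimple and simply connected, then $\Omega=1$ and $\iota$ is unique. ∎

*Proof of Corollary D.* By definition, $r$ counts the $H$-classes of groups $gLg^{-1}\cap H$ such that $g^{-1}sg$ is the semisimple part of an element of $\Sigma$. Multiplying $g$ on the right by an element of $L$, we may assume $g^{-1}sg\in S$. So these groups are exactly the $M_{\mathbf t}$ with $\mathbf t\in\mathcal T_s$.

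As above, their $H$-classes correspond to the $W_x$-orbits of subspaces in $\widetilde W\mathbb A$ containing $x$. By Lemma 1(c), each orbit contains exactly one subspace of the form $\omega\mathbb A$. ∎

## 7. Frobenius structures and the proof of Theorem C

If $F^*A_E\cong A_E\neq0$, then $F$ preserves $\mathcal T$. We assume the latter from now on.

### Choices made once for the datum

Choose $n_0\in N_G(T)$ such that $F_0=\operatorname{ad}(n_0)\circ F$ fixes $\mathbf t_0$. Choose an isomorphism $\varphi_0:F_0^*\mathcal F\to\mathcal F$.

The map $F_0$ acts linearly on $X$ and $V$, compatibly with $\exp$. Choose $\lambda\in X$ such that the affine map $f=t_\lambda F_0$ preserves $\mathbb A$. Then $f$ induces a morphism of each $S_n$ lifting $F_0|_S$. It also induces an endomorphism $w\mapsto{}^fw=fwf^{-1}$ of $\mathcal W$.

Define $\delta:\mathcal W\to\overline{\mathbb Q}_\ell^\times$ by
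$$\varphi_0\circ\iota({}^fw)_{F_0(m)}=\delta(w)\,\iota(w)_m\circ\varphi_0.$$
Thus $\delta\iota$ is the pull-back of $\iota$ by $F_0$, and $\delta$ is a tame character. For $x\in\mathbb A_p$, the map $F_0:G_x\to G_{fx}$ is bijective and so preserves Lusztig structures. Hence $\delta\iota$ is again a normalisation, and $\delta$ is trivial on every such $\mathcal R_x$. By Proposition 2, $\delta=1$ if $G$ is semisimple and simply connected.

### The operator $\phi$

Write $a_g$ for the action of $g\in G$ on the stalks of $A_E$. Isomorphisms $\varphi:F^*A_E\to A_E$ correspond to isomorphisms $\varphi\circ a_{n_0}^{-1}:F_0^*A_E\to A_E$. They are automatically compatible with equivariance, because $G$ is connected. By §5, they therefore correspond to isomorphisms $F_0^*\mathcal M_E\to\mathcal M_E$ compatible with the action of $N$.

Pull such an isomorphism back to $S_n\times C$, using the lift $f$. By Schur's lemma it becomes ${}^t\phi\otimes\varphi_0$ for a unique $\phi\in GL(E)$. Compatibility with $(w,m)\in\widetilde N$ reads
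$$({}^t\phi\otimes\varphi_0)\big({}^t({}^fw)^{-1}\otimes\iota({}^fw)_{F_0(m)}\big)=\big({}^tw^{-1}\otimes\iota(w)_m\big)({}^t\phi\otimes\varphi_0).$$
Equivalently,
$${}^fw\;\phi=\delta(w)\,\phi\,w\qquad(w\in\mathcal W).\tag{5}$$
So Frobenius structures on $A_E$ correspond bijectively to invertible solutions of (5). For irreducible $E$, equation (5) determines $\phi$ up to a scalar.

### The data attached to $s$

Let $s\in G^F$ be semisimple, and let $j$ be an $F$-stable $H$-orbit in $\mathcal T_s$. By Lang's theorem it contains an $F$-stable triple $\mathbf t=g\mathbf t_0$. Choose $x_j\in\mathbb A_p$ with $g\exp(x_j)g^{-1}=s$.

The element $m=g^{-1}F(g)n_0^{-1}$ lies in $N$, and $\operatorname{ad}(g)$ carries $\operatorname{ad}(m)F_0$ to $F$. In particular $\operatorname{ad}(m)F_0$ fixes $\exp x_j$. By (1), there is a unique $w_j\in\mathcal W$ lying over $mM$ with
$$w_jf(x_j)=x_j.$$

Transport $\varphi_0\circ\iota(w_j)_m^{-1}$ by $g$. This gives a Frobenius structure $\varphi_j$ on $\mathcal F_{\mathbf t}$, and hence on $K_{\mathbf t}$. Identify $\mathcal R_{x_j}$ with $W_H(M_{\mathbf t})$ through $g$. For $y\in\mathcal R_{x_j}$ put
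$$Q_{j,y}(v)=\sum_i(-1)^i\operatorname{Tr}\big(\varphi_j\circ y^{-1},\mathcal H^i_vK_{\mathbf t}\big).$$
With our convention on shifts, these are Lusztig's generalised Green functions of $H$ for the twists of $(M_{\mathbf t},C_{\mathbf t},\mathcal F_{\mathbf t},\varphi_j)$ by the elements of $W_H(M_{\mathbf t})$ [L2, 8.3, 10.6].

*Proof of Theorem C.* Every step in the proofs of Lemma 4 and Proposition 5 commutes with pull-back by $F$. So $\varphi$ permutes the summands in Proposition 5 as $F$ permutes $\mathcal T_s/H$. Only the $F$-stable orbits $j$ contribute to the trace.

Fix such an orbit. Transporting $\varphi$ by $g^{-1}$ gives
$$a_g^{-1}\varphi\,a_g=\varphi\,a_{F(g)^{-1}g}=\varphi\,a_{n_0}^{-1}a_m^{-1}.$$
On $S_n\times C$, with the lift $w_jf$, this becomes
$$({}^t\phi\otimes\varphi_0)\big({}^tw_j\otimes\iota(w_j)_m^{-1}\big)={}^t(w_j\phi)\otimes\big(\varphi_0\,\iota(w_j)_m^{-1}\big).$$
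The map $w_jf$ fixes $x_j$. So, when $\mathcal F_{\mathbf t}$ carries $\varphi_j$, Frobenius acts on $\mathcal L_{\mathbf t,s}=E^*$ by ${}^t(w_j\phi)$.

The contribution of $j$ is therefore the alternating trace of ${}^t(w_j\phi)\otimes\varphi_j$ on the $\mathcal R_{x_j}$-invariants of $E^*\otimes\mathcal H^\bullet_vK_{\mathbf t}$. The projector onto the invariants is $|\mathcal R_{x_j}|^{-1}\sum_y{}^ty\otimes y^{-1}$. Composing with it gives
$$\frac1{|\mathcal R_{x_j}|}\sum_y\operatorname{Tr}(yw_j\phi,E)\,Q_{j,y}(v).\qquad∎$$

For semisimple simply connected $G$ there is at most one $j$. In that case $yw_j$ runs over all $w\in\mathcal W$ with $wf(x_j)=x_j$.

## 8. Comparison with the double-coset formula

By Lemma 1(b), the irreducible tame representations of $\mathcal W$ are
$$E=\operatorname{Ind}_{\Lambda\rtimes W_\theta}^{\mathcal W}(\theta\otimes\psi),\qquad\psi\in\operatorname{Irr}W_\theta.$$
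Mackey's formula decomposes $E|_{\mathcal R_x}$ over $W_\theta\backslash W_G(L)/\mathcal R_x$. These are the double cosets of [AA].

For a representative $\nu\in W_0$, the Mackey summand is induced from $\mathcal R_x\cap\nu^{-1}(\Lambda\rtimes W_\theta)\nu$. Let $y$ lie in this subgroup, and let $z\in W_\theta$ be the image of $\nu y\nu^{-1}$. Since $\nu y\nu^{-1}$ lies in $\mathcal R$ and fixes $\nu x$, it equals $t_{\nu x-z\nu x}\,z$. So $y$ acts by
$$\theta(\nu x-z\nu x)\,\psi(z).$$
Each double coset thus carries an explicit linear character depending on $s$. The Frobenius scalars are supplied by $w_j\phi$.

**Example.** Let $G=SL_2$ over $\mathbb F_q$, with $q$ odd. Take $X=\mathbb Z$, $\mathbb A=V=\mathbb R$ and $f(x)=qx$. Let $E$ be the character sending the reflection $x\mapsto-x$ to $1$ and the reflection $x\mapsto1-x$ to $-1$. Take $\phi=1$ and the trivial $\varphi_0$.

At $x=0$ the restriction of $E$ is trivial, and Theorem C gives $\chi(v)=1$ for all unipotent $v$. At $x=\frac12$, that is at $s=-1$, the restriction is the sign character and $w_j=t_{-(q-1)/2}$. The two Green functions take the values $1+q$ and $1-q$ at the identity, and both equal $1$ at other unipotent elements. Hence $\chi(-1)=(-1)^{(q-1)/2}q$, and $\chi(-v)=0$ for $v\ne1$.

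The centraliser, the Levi subgroup and the double coset are the same at $s=1$ and $s=-1$. So both the linear character and the Frobenius scalar are needed.
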